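\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,times,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Par}{\text{\textsc{Par}}}
\newcommand{\WP}{\text{\textsc{WeakPar}}_{n,\varepsilon}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Weak Parity from Scratch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aaronson, Ambainis, Balodis, and Bavarian showed that the parity of $n$ bits can be computed on a $1/2+\varepsilon$ fraction of inputs with $O(n/\log^{0.246}(1/\varepsilon))$ zero-error randomized queries, or with $O(n/\sqrt{\log(1/\varepsilon)})$ bounded-error quantum queries. For zero-error quantum algorithms they paid a further factor of $(\log\log(1/\varepsilon))^{2}$. Their proof imports a different algorithm for each bound. We prove all three bounds in about two pages and import none. Both zero-error bounds come from one recursion for the NAND tree, which uses an unchecked guess to decide which child to evaluate first. The only quantum ingredient is analyzed by a telescoping sum. The proof also lowers the extra factor to $\log\log(1/\varepsilon)\cdot\log\log\log(1/\varepsilon)$.
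\end{abstract}

\section{Introduction\label{INTRO}}

For $X=(x_{1},\ldots,x_{n})\in\{0,1\}^{n}$, write
\begin{equation}
\Par(X):=x_{1}\oplus\cdots\oplus x_{n}.
\end{equation}
A decision tree of depth less than $n$ gets $\Par(X)$ right exactly half the time, because each of its leaves misses some bit. Can a randomized or quantum algorithm with $o(n)$ queries be \textit{reliably} right on more than half of the inputs? Aaronson, Ambainis, Balodis, and Bavarian \cite{aabb} formalized the question as follows.

\begin{problem}[\textsc{Weak Parity}, or $\WP$]
Design an algorithm, making as few queries as possible in the worst case, that outputs $\Par(X)$ with probability at least $2/3$ for every $X$ in some set $A\subseteq\{0,1\}^{n}$ of size at least $(1/2+\varepsilon)2^{n}$. The algorithm is \emph{zero-error} if its only other possible output on $X\in A$ is ``don't know.''
\end{problem}

Let $\R$ and $\Q$ denote randomized and quantum query complexity, with subscript $2$ for bounded error and $0$ for zero error. Inside asymptotic bounds, $\log z$ means $\max\{1,\log_{2}z\}$. The main theorem of \cite{aabb} answers the question affirmatively whenever $\varepsilon=o(1)$.

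\begin{theorem}[{Aaronson et al.\ \cite[Theorem 13]{aabb}}]\label{aabbthm}
Let $\varepsilon\in[2^{-n},1/2]$ and $L:=\log_{2}(1/\varepsilon)$. Then
\begin{align}
\Q_{2}(\WP)&=O(n/\sqrt{L}),\\
\R_{0}(\WP)&=O(n/L^{0.246}),\\
\Q_{0}(\WP)&=O(n\log^{2}L/\sqrt{L}).
\end{align}
\end{theorem}

A few remarks will show where the work in this theorem lies.

\begin{enumerate}
\item[(i)] It suffices to compute, cheaply, some function of $m\approx L$ bits that agrees with parity on more than half of its inputs. One then feeds that function the parities of $m$ blocks of $X$. This step is easy.

\item[(ii)] The rest is supplied in \cite{aabb} by three citations. These are Grover's algorithm for OR \cite{grover}, the $O(m^{0.754})$ randomized algorithm for the binary AND/OR tree \cite{snir,sw}, and the $O(\sqrt{m}\log^{2}m)$ zero-error quantum algorithm for that tree by Ambainis, Childs, Le Gall, and Tani \cite{aclt}.

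\item[(iii)] The third citation is the heavy one. It builds a certificate using quantum-walk formula evaluation \cite{fgg,acrsz} and search with bounded-error inputs \cite{hmw}. A wrong choice of subtree can send it into an infinite loop. So each choice is verified to error $1/m^{2}$, and the procedure is restarted if it runs too long.

\item[(iv)] Some quantum ingredient is unavoidable. Kothari \cite[Theorem 3 and Remark 5]{kothari} recently showed that an $n$-bit partial function requiring $n$ deterministic queries requires $\Omega(n^{0.5148})$ randomized ones. Parity restricted to $A$ is such a function, so no classical algorithm meets the quantum bounds at $\varepsilon=2^{-n}$.
\end{enumerate}

Our aim is a short proof of Theorem \ref{aabbthm} that includes all of its algorithms and their analysis.

\section{Our Results\label{RESULTS}}

In Sections \ref{PRELIM} and \ref{ALG} we prove Theorem \ref{aabbthm} from the definitions, with $\log^{2}L$ improved to $\log L\log\log L$. We use one function throughout, the binary NAND tree on $m$ leaves.

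The main simplification is that \textit{the two zero-error bounds need only one algorithm}. Evaluate the tree classically, skipping the second child of a gate whenever the first is $0$, and let a guess decide which child goes first. A wrong guess costs time but cannot change the answer, so nothing has to be verified or restarted. If guesses err with probability $\delta$, then apart from the price of guessing, the cost grows by a factor $\lambda$ per level, where
\begin{equation}
\lambda^{2}=\delta\lambda+2.\label{lambda}
\end{equation}
A coin flip has $\delta=1/2$, which gives the exponent $0.753\ldots$. A quantum guess with $\delta\approx1/\log m$ gives $O(\sqrt{m}\log m\log\log m)$ queries in total. This slightly improves the bound of \cite{aclt} for binary trees, and we have not seen it stated elsewhere.

The quantum guess takes $O(\sqrt{m})$ queries, so it also does the job of Grover's algorithm. The shortest route we know in the literature to such a guess passes through the dual adversary bound \cite{reichardt,lmrss,by}. We instead write down one vector for each certificate of the tree and sum a telescoping series. No semidefinite program, spectral decomposition, or phase estimation theorem is needed.

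Several of the ideas are borrowed. The choice of function, the block reduction, and the counting argument of Proposition \ref{odd} come from Sections 4 and 8 of \cite{aabb}. For $\delta=1/2$, our recursion is that of Snir \cite{snir} and Saks and Wigderson \cite{sw}. Trying the most promising move first is standard in game-tree search \cite{km}, and steering toward a certificate with a quantum evaluator is the strategy of \cite{aclt}. Our quantum guess specializes Reichardt's two-reflection algorithm \cite{reichardt}, using a classical property of read-once formulas \cite{klnsw}. Its analysis replaces the effective spectral gap lemma of Lee et al.\ \cite{lmrss} by the telescoping step from the usual proof of the mean ergodic theorem. Belovs and Yolcu \cite{by} avoid spectral analysis in a different way.

For completeness, Section \ref{LOWER} includes the $\Omega(n/L)$ lower bound of \cite{aabb}, whose proof was already short. We do not revisit that paper's logarithmic lower bounds, which Huang's theorem \cite{huang} has since made polynomial.

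\section{Preliminaries\label{PRELIM}}

\subsection{Query Complexity\label{QUERY}}

A quantum query to a string $Y$ maps $\ket{i,b}$ to $\ket{i,b\oplus y_{i}}$. With the answer qubit in state $\ket{-}$ it applies the phase $(-1)^{y_{i}}$, and with the answer qubit in state $\ket{+}$ it does nothing. Hence a phase query, or a query conditioned on other registers, costs one query. Intermediate measurements are allowed, since they can be deferred to the end at no cost in queries.

Suppose an algorithm always outputs $f(Y)$ and makes at most $E$ queries in expectation on each $Y$. Stop it with the answer ``don't know'' if it tries to exceed $3E$ queries. By Markov's inequality, the result is a zero-error algorithm for $f$ with worst-case cost at most $3E$.

\subsection{NAND Tree\label{TREE}}

The NAND tree of height $h$ is the function of $2^{h}$ bits given by
\begin{equation}
\N_{0}(y):=y,\qquad \N_{h+1}(Y,Y'):=1-\N_{h}(Y)\,\N_{h}(Y').
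\end{equation}
Up to negations, this is the binary AND/OR tree. We need two facts about it.

\begin{proposition}\label{odd}
Let $m=2^{d}$. Either $\N_{d}$ or $1-\N_{d}$ agrees with $\Par$ on at least $2^{m-1}+1$ inputs.
\end{proposition}

\begin{proof}
For $d=0$ we have $\N_{0}=\Par$, so assume $d\geq1$. The number $u_{h}$ of inputs accepted by $\N_{h}$ is odd, since $u_{0}=1$ and $u_{h+1}=2^{2^{h+1}}-u_{h}^{2}$. Parity accepts $2^{m-1}$ inputs, an even number. So the two functions disagree on an odd number of inputs, and that number cannot be $2^{m-1}$.
\end{proof}

The second fact concerns certificates. We define two families of sets of leaves, independent of the input. At height $0$, the single leaf forms both a \textit{$0$-set} and a \textit{$1$-set}. At larger heights, a $0$-set is the union of a $1$-set from each of the two subtrees, and a $1$-set is a $0$-set of either subtree.

\begin{proposition}\label{sets}
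In the tree of height $h$:
\begin{enumerate}
\item[(a)] Each $0$-set has size $2^{\lceil h/2\rceil}$, and each $1$-set has size $2^{\lfloor h/2\rfloor}$.
\item[(b)] Each $0$-set meets each $1$-set in exactly one leaf.
\item[(c)] If $\N_{h}(Y)=b$, then there is a $b$-set all of whose leaves $i$ satisfy $y_{i}\equiv b+h\pmod 2$.
\end{enumerate}
\end{proposition}

\begin{proof}
All three hold for $h=0$, and we use induction. Part (a) is immediate from the definition. For (b), a $1$-set is a $0$-set of one subtree, and the part of any $0$-set lying in that subtree is a $1$-set there. For (c), a gate of value $0$ has two children of value $1$, and a gate of value $1$ has a child of value $0$. Passing to these children preserves $b+h$ modulo $2$.
\end{proof}

\section{Algorithms for \textsc{Weak Parity}\label{ALG}}

We first evaluate the tree, which handles the extreme case $\varepsilon=2^{-n}$, and then pass to general $\varepsilon$. The following lemma contains the only quantum algorithm in the proof.

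\begin{lemma}\label{guess}
A quantum algorithm can compute $\N_{h}$ with error at most $1/5$ using $O(2^{h/2})$ queries.
\end{lemma}

\begin{proof}
Put $k:=2^{\lceil h/2\rceil}$ and $T:=5k$. Take a basis state $\ket{i}$ for each leaf, and one more called $\ket{\ast}$. For each $1$-set $S$ and each $0$-set $Z$, let
\begin{equation}
\ket{\phi_{S}}:=2\sqrt{k}\,\ket{\ast}+\sum_{i\in S}\ket{i},\qquad
\ket{\psi_{Z}}:=\ket{\ast}-2\sqrt{k}\sum_{i\in Z}\ket{i}.
\end{equation}
By Proposition \ref{sets}(b), every $\ket{\phi_{S}}$ is orthogonal to every $\ket{\psi_{Z}}$. So the reflection $W$ about the span of the $\ket{\phi_{S}}$'s fixes each $\ket{\phi_{S}}$ and negates each $\ket{\psi_{Z}}$. It does not depend on the input $Y$. Let $D$ be the one-query operation that fixes $\ket{\ast}$ and multiplies $\ket{i}$ by $(-1)^{y_{i}+h+1}$, and let $U:=DW$.

The algorithm prepares $T^{-1/2}\sum_{t=0}^{T-1}\ket{t}\otimes U^{t}\ket{\ast}$, using $T-1$ conditional applications of $U$. It measures whether the first register is in the uniform superposition, and outputs $1$ if so and $0$ if not. It therefore outputs $1$ with probability $\Vert M\ket{\ast}\Vert^{2}$, where
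\begin{equation}
M:=\frac{1}{T}\sum_{t=0}^{T-1}U^{t}.
\end{equation}

Suppose $\N_{h}(Y)=1$, and let $S$ be the $1$-set from Proposition \ref{sets}(c). Then $D$ fixes $\ket{\phi_{S}}$, and hence so do $U$, $U^{\dagger}$, and $M^{\dagger}$. By Cauchy--Schwarz and $|S|\leq k$,
\begin{equation}
\Vert M\ket{\ast}\Vert^{2}\geq\frac{|\langle\phi_{S}|M\ket{\ast}|^{2}}{\langle\phi_{S}\ket{\phi_{S}}}=\frac{4k}{4k+|S|}\geq\frac{4}{5}.
\end{equation}

Suppose $\N_{h}(Y)=0$, and let $Z$ be the $0$-set from Proposition \ref{sets}(c). Now $D$ negates $\ket{i}$ for all $i\in Z$, so $U\ket{\psi_{Z}}=-D\ket{\psi_{Z}}=\ket{\psi_{Z}}-2\ket{\ast}$. Thus $\ket{\ast}=\frac{1}{2}(I-U)\ket{\psi_{Z}}$, and the sum telescopes. Since $|Z|=k$,
\begin{equation}
\Vert M\ket{\ast}\Vert^{2}=\left\Vert\frac{(I-U^{T})\ket{\psi_{Z}}}{2T}\right\Vert^{2}\leq\frac{\langle\psi_{Z}\ket{\psi_{Z}}}{T^{2}}=\frac{1+4k^{2}}{25k^{2}}\leq\frac{1}{5}.
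\end{equation}
In both cases the error is at most $1/5$.
\end{proof}

Next we turn any way of guessing, even a coin flip, into an algorithm that never errs.

\begin{lemma}\label{order}
Let $0\leq\delta\leq1/2$ and $c\geq0$, and let $\lambda\in[\sqrt{2},2)$ be the positive root of (\ref{lambda}). Suppose that for each $h<d$, some procedure guesses $\N_{h}$ with at most $c\,2^{h/2}$ queries and with error at most $\delta$ on every input. Then $\N_{d}$ can be computed with certainty, using at most $2(1+cd)\lambda^{d}$ queries in expectation on every input. Apart from the guesses, the algorithm is classical.
\end{lemma}

\begin{proof}
To evaluate a leaf, query it. To evaluate a gate:
\begin{enumerate}
\item[(1)] Guess the value of its left child, using a fresh run of the procedure.
\item[(2)] Recursively evaluate the left child if the guess is $0$, and the right child if the guess is $1$.
\item[(3)] If the result is $0$, return $1$. Otherwise evaluate the other child and return its negation.
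\end{enumerate}
The answer is correct whatever the guesses are.

Let $a_{h}$ and $b_{h}$ be the largest expected costs at height $h$, over inputs of value $0$ and $1$ respectively. A gate of value $0$ evaluates two children of value $1$. A gate of value $1$ evaluates exactly one child of value $0$, and it evaluates a child of value $1$ only if its guess was wrong. Since $2^{h/2}\leq\lambda^{h}$, we get
\begin{equation}
a_{h+1}\leq2b_{h}+c\lambda^{h},\qquad b_{h+1}\leq a_{h}+\delta b_{h}+c\lambda^{h}.
\end{equation}
Starting from $a_{0}=b_{0}=1$ and using $2+\delta\lambda=\lambda^{2}$, induction gives
\begin{equation}
a_{h}\leq2(1+ch)\lambda^{h-1},\qquad b_{h}\leq(1+ch)\lambda^{h}.
\end{equation}
Now take $h=d$.
\end{proof}

\begin{corollary}\label{treecor}
For $m=2^{d}$, we have
\begin{equation}
\Q_{2}(\N_{d})=O(\sqrt{m}),\qquad \R_{0}(\N_{d})=O(m^{0.754}),\qquad \Q_{0}(\N_{d})=O(\sqrt{m}\log m\log\log m).
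\end{equation}
\end{corollary}

\begin{proof}
The first bound is Lemma \ref{guess}. For the other two we apply Lemma \ref{order}, and then cut off long runs as in Section \ref{QUERY}.

For $\R_{0}$, guess by flipping a coin. Then $\delta=1/2$ and $c=0$, and $\lambda=(1+\sqrt{33})/4<2^{0.754}$.

For $\Q_{0}$, guess by taking the majority of $r$ runs of Lemma \ref{guess}. This errs with probability at most $2^{r}5^{-r/2}=(4/5)^{r/2}$, so we can take $\delta=1/(d+2)$ with $c=O(\log d)$. Then $\lambda=\delta+2/\lambda\leq\sqrt{2}\,(1+\delta)$, so $\lambda^{d}\leq e\sqrt{m}$. The expected cost is therefore $O(\sqrt{m}\,d\log d)$.
\end{proof}

Applying these algorithms to block parities gives Theorem \ref{aabbthm}, with a better third bound.

\begin{theorem}\label{upper}
Let $\varepsilon\in[2^{-n},1/2]$ and $L:=\log_{2}(1/\varepsilon)$. Then
\begin{align}
\Q_{2}(\WP)&=O(n/\sqrt{L}),\\
\R_{0}(\WP)&=O(n/L^{0.246}),\\
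\Q_{0}(\WP)&=O\left(n\cdot\frac{\log L\,\log\log L}{\sqrt{L}}\right).
\end{align}
\end{theorem}

\begin{proof}
Since $1\leq L\leq n$, we can choose $m=2^{d}$ with $L/2<m\leq L$, and split $X$ into $m$ nonempty blocks of at most $\lceil n/m\rceil$ bits each. Let $y_{j}$ be the parity of block $j$, and let $Y:=(y_{1},\ldots,y_{m})$. Then $\Par(Y)=\Par(X)$, and $Y$ is uniform when $X$ is. By Proposition \ref{odd}, one of the two functions $\N_{d}(Y)$ and $1-\N_{d}(Y)$ equals $\Par(X)$ on at least a $1/2+2^{-m}\geq1/2+\varepsilon$ fraction of all $X$.

Compute that function using Corollary \ref{treecor}. Each query to $y_{j}$, classical or quantum, is simulated by XORing the bits of block $j$ into the answer one at a time. This multiplies each cost by at most $\lceil n/m\rceil=O(n/L)$.
\end{proof}

As in \cite{aabb}, the algorithms compute a total Boolean function of $X$. Here it is the same function in all three models.

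\section{Lower Bound via Correlation\label{LOWER}}

The argument in this section is that of \cite{aabb}, with the random self-reduction left out. It uses the fact, due to Beals et al.\ \cite{bbcmw}, that the acceptance probability of a $q$-query quantum algorithm is a multilinear polynomial of degree at most $2q$ in the input bits.

\begin{theorem}[{Aaronson et al.\ \cite[Theorem 14]{aabb}}]\label{lower}
For $0<\varepsilon\leq1/2$, we have $\Q_{2}(\WP)=\Omega(n/\log(1/\varepsilon))$.
\end{theorem}

\begin{proof}
Given a $q$-query algorithm, take the majority of $O(\log(1/\varepsilon))$ runs, so that the error on $A$ is at most $\varepsilon/2$. On a uniform input, this outputs $\Par(X)$ with probability at least $(1/2+\varepsilon)(1-\varepsilon/2)>1/2$. So its acceptance probability $p$ satisfies $\sum_{X}(-1)^{\Par(X)}p(X)\neq0$. That sum vanishes for every monomial missing a variable. Hence $n=\deg(p)=O(q\log(1/\varepsilon))$.
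\end{proof}

The same bound follows for $\Q_{0}$, $\R_{2}$, and $\R_{0}$, each of which is at least $\Q_{2}$.

\section{Open Problems\label{CONC}}

The proof leaves three natural questions.

\begin{enumerate}
\item[(1)] Is $\Q_{0}(\WP)=O(n/\sqrt{L})$? Lemma \ref{order} pays for new guesses at every level of the tree. Can one guess serve many levels?

\item[(2)] What is the right randomized exponent at $\varepsilon=2^{-n}$? It lies between $0.5148$ and $0.754$. The recursion is optimal for the NAND tree \cite{sw,santha}, so a faster algorithm would have to compute something else.

\item[(3)] Can the $n/L$ in Theorem \ref{lower} be raised to $n/\sqrt{L}$ for all $\varepsilon\in[2^{-n},1/2]$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{aabb}
S.~Aaronson, A.~Ambainis, K.~Balodis, and M.~Bavarian.
Weak parity. arXiv:1312.0036, ECCC TR13-164, 2013.

\bibitem{aclt}
A.~Ambainis, A.~M. Childs, F.~Le Gall, and S.~Tani.
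The quantum query complexity of certification.
\emph{Quantum Information and Computation}, 10(3--4), 2010. arXiv:0903.1291.

\bibitem{acrsz}
A.~Ambainis, A.~M. Childs, B.~W. Reichardt, R.~\v{S}palek, and S.~Zhang.
Any AND-OR formula of size $N$ can be evaluated in time $N^{1/2+o(1)}$ on a quantum computer.
In \emph{Proc. IEEE FOCS}, pages 363--372, 2007.

\bibitem{bbcmw}
R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca, and R.~de Wolf.
Quantum lower bounds by polynomials.
\emph{J. ACM}, 48(4):778--797, 2001.

\bibitem{by}
A.~Belovs and D.~Yolcu.
One-way ticket to Las Vegas and the quantum adversary. arXiv:2301.02003, 2023.

\bibitem{fgg}
E.~Farhi, J.~Goldstone, and S.~Gutmann.
A quantum algorithm for the Hamiltonian NAND tree.
\emph{Theory of Computing}, 4(1):169--190, 2008.

\bibitem{grover}
L.~K. Grover.
A fast quantum mechanical algorithm for database search.
In \emph{Proc. ACM STOC}, pages 212--219, 1996.

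\bibitem{hmw}
P.~H{\o}yer, M.~Mosca, and R.~de Wolf.
Quantum search on bounded-error inputs.
In \emph{Proc. ICALP}, pages 291--299, 2003.

\bibitem{huang}
H.~Huang.
Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture.
\emph{Annals of Mathematics}, 190(3):949--955, 2019.

\bibitem{klnsw}
M.~Karchmer, N.~Linial, I.~Newman, M.~Saks, and A.~Wigderson.
Combinatorial characterization of read-once formulae.
\emph{Discrete Mathematics}, 114:275--282, 1993.

\bibitem{km}
D.~E. Knuth and R.~W. Moore.
An analysis of alpha-beta pruning.
\emph{Artificial Intelligence}, 6(4):293--326, 1975.

\bibitem{kothari}
R.~Kothari.
Deterministic vs.\ randomized query complexity. arXiv:2612.04325, 2026.

\bibitem{lmrss}
T.~Lee, R.~Mittal, B.~W. Reichardt, R.~\v{S}palek, and M.~Szegedy.
Quantum query complexity of state conversion.
In \emph{Proc. IEEE FOCS}, pages 344--353, 2011.

\bibitem{reichardt}
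B.~W. Reichardt.
Reflections for quantum query algorithms.
In \emph{Proc. ACM-SIAM SODA}, pages 560--569, 2011. arXiv:1005.1601.

\bibitem{sw}
M.~Saks and A.~Wigderson.
Probabilistic Boolean decision trees and the complexity of evaluating game trees.
In \emph{Proc. IEEE FOCS}, pages 29--38, 1986.

\bibitem{santha}
M.~Santha.
On the Monte Carlo Boolean decision tree complexity of read-once formulae.
\emph{Random Structures and Algorithms}, 6(1):75--87, 1995.

\bibitem{snir}
M.~Snir.
Lower bounds on probabilistic linear decision trees.
\emph{Theoretical Computer Science}, 38:69--82, 1985.

\end{thebibliography}

\end{document}
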